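# Sharp Thresholds for Bayesian Multiple Comparison Adjustment with Beta-Binomial and Dirichlet Process Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equalities among $K$ group means can be tested jointly by placing a prior on the partitions of the groups. Van den Bergh and Dablander proposed a beta-binomial prior for this purpose and proved that it decreases with the number of blocks when $\alpha=1$ and $\beta\ge\binom K2$. We show that it decreases exactly when $\beta\ge K(K-2+\alpha)/2$, and that this property does not control false positives. We work in their ANOVA model, with $n$ observations per group, $K\to\infty$, and a fixed set of distinct true means. For $n$ above a multiple of $K+\log\beta$, the familywise error rate tends to zero or to one according as $K^{-1}\log(\beta\sqrt n)$ lies above or below an explicit constant. This constant is positive unless the true blocks have asymptotically equal sizes. We also give necessary and sufficient conditions for recovering the true partition. When one group differs from all others, the default beta-binomial prior recovers it if and only if $n\gg(16/9)^K/\sqrt K$. The default Dirichlet process prior does so if and only if $n\gg\log K$.

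## 1 Introduction

A researcher who compares many groups usually wants to know which of them are equal. Each possible answer is a partition of the groups, and a prior over partitions determines how much evidence is needed to declare a difference. Gopalan and Berry (1998) used the Dirichlet process for this task. Building on multiplicity adjustment in regression (Scott & Berger, 2010), van den Bergh and Dablander (2022) introduced the beta-binomial prior $\mathrm{BB}(\alpha,\beta)$. Their Proposition 3 shows that, for $\alpha=1$ and $\beta\ge\binom K2$, a partition with more blocks is never more probable than one with fewer. After simulations with up to ten groups, they recommend $\mathrm{BB}(1,K)$ and a Dirichlet process prior as defaults with similar behavior.

The closest theoretical work concerns the clustering of single observations. Casella, Moreno, and Girón (2014) showed that consistency depends on the prior over partitions and fails for the uniform prior. Dirichlet process mixtures with fixed concentration are inconsistent for the number of components (Miller & Harrison, 2013, 2014), and Yang, Xia, Ho, and Jordan (2019) bounded the posterior odds of an extra cluster from below. Ascolani, Lijoi, Rebaudo, and Zanella (2023) restored consistency for certain kernels by giving the concentration a prior. Lee and Sang (2022) studied priors that depend only on the number of blocks, which they call balance-neutral. These works do not determine how many observations per group a given prior requires.

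We answer this question, and find that the two default priors behave very differently. Like Ascolani et al. (2023), we bound posterior odds from above through their expectations. Like Miller and Harrison (2013) and Yang et al. (2019), we bound them from below by splitting blocks. In our setting the two bounds can be made to match.

Section 2 describes the model. Section 3 gives the exact region in which the beta-binomial prior is decreasing. Section 4 contains the main results on error control and consistency, and Section 5 applies them to a single deviating group. Section 6 discusses their scope. All proofs are in Appendix A.

## 2 Preliminary Remarks

### 2.1 Problem Setup

There are $K$ groups of $n\ge2$ independent observations, and $N=nK$. Following van den Bergh and Dablander (2022), we apply the ANOVA model of Rouder, Morey, Speckman, and Province (2012) to each partition. If $\rho$ has $J$ blocks, the observations in block $l$ are $\mathcal N(\mu+\sigma\theta_l,\sigma^2)$, where
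$$
\theta_l=\sqrt g\,(\xi_l-\bar\xi),\qquad \xi_1,\dots,\xi_J\overset{\text{iid}}\sim\mathcal N(0,1),\qquad g\sim\mathcal{IG}(\tfrac12,\tfrac12),\qquad p(\mu,\sigma)\propto1/\sigma .
$$
We write $\pi$ for the prior over partitions and $\Pi$ for the posterior.

The data come from a true partition $\rho_0=\{B_1,\dots,B_k\}$. Observations in $B_b$ are normal with mean $\mu_b$ and a common variance, which we set to one by scale invariance. The number $k$ and the distinct means $\mu_b$ are fixed. We let $K\to\infty$ and assume that the sizes $m_b=|B_b|\ge1$ satisfy
$$
m_b/K\to p_b,\qquad p_1\ge\dots\ge p_k\ge0 .
$$
The sample size $n$ may depend on $K$ in any way. We call $p$ *balanced* if every $p_b$ equals $1/k$.

As in van den Bergh and Dablander (2022), two groups are declared different if their posterior probability of equality is below $1/2$. The *familywise error rate* (FWER) is the probability that some two truly equal groups are declared different. The posterior is *consistent* if $\Pi(\rho_0)\to1$ in probability. Consistency implies that the FWER tends to zero.

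### 2.2 Priors over Partitions

Let $S(K,J)$ be the number of partitions of $K$ groups into $J$ blocks. The prior $\mathrm{BB}(\alpha,\beta)$ gives each of them probability
$$
\pi_J=\frac{w_J}{S(K,J)},\qquad w_J=\binom{K-1}{J-1}\frac{\mathrm B(J-1+\alpha,\,K-J+\beta)}{\mathrm B(\alpha,\beta)} .
$$
The Dirichlet process prior $\mathrm{DP}(\alpha)$ has $\pi(\rho)\propto\alpha^{|\rho|}\prod_{A\in\rho}\Gamma(|A|)$. The default of van den Bergh and Dablander (2022) is $\alpha=1/H_{K-1}$, where $H_r=\sum_{i\le r}1/i$.

### 2.3 Refinements

Let $\mathcal R_d$ be the set of refinements of $\rho_0$ with $k+d$ blocks, and put
$$
O_d=\frac{\pi(\mathcal R_d)}{\pi(\rho_0)},\qquad \Lambda=\max_{d\ge1}O_d^{1/d}.
$$
Thus $\Lambda$ measures the total prior odds of splitting true blocks, per extra block. Womack, Fuentes, and Taylor-Rodriguez (2015) similarly compare a regression model with all models that contain it.

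A refinement has *pattern* $j=(j_1,\dots,j_k)$ if it divides $B_b$ into $j_b\ge1$ parts. With $J=\sum_bj_b$, define
$$
f(j)=\sum_{b=1}^kp_b\log j_b-\log\frac Jk,\qquad I(p)=\sup_{j:\,J>k}\frac{f(j)}{J-k}.
$$
Lemma 4 shows that
$$
0\le I(p)\le\log\frac{2k}{k+1}. \tag{1}
$$
It also shows that $I(p)=0$ exactly when $p$ is balanced, and that $p=(1,0,\dots,0)$ attains the upper bound.

## 3 Decreasing Prior Model Odds

Our first result extends Proposition 3 of van den Bergh and Dablander (2022) to all parameter values and to any required penalty per block.

**Proposition 1.** *Let $K\ge2$ and $\alpha,\beta,t>0$. Under $\mathrm{BB}(\alpha,\beta)$, the odds $\pi_J/\pi_{J+1}$ are strictly decreasing in $J$. The inequality $\pi_J\ge t\,\pi_{J+1}$ holds for all $1\le J<K$ if and only if*
$$
\beta\ge t\,K(K-2+\alpha)/2 .
$$

The case $t=1$ is the exact region of monotonicity. Monotonicity compares single partitions, however, and a block of size $m$ can be split in two in $2^{m-1}-1$ ways. The next section shows that a polynomial $\beta$ cannot in general offset this number.

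## 4 Investigating Multiplicity Adjustment

### 4.1 Beta-binomial Prior

In this subsection, $\alpha>0$ is fixed and $\beta\ge1$ may depend on $K$. When all groups are equal, the prior succeeds whether or not it is monotone.

**Proposition 2.** *If $k=1$, the posterior under $\mathrm{BB}(\alpha,\beta)$ is consistent for every sequence $n\ge2$.*

Once some groups differ, the error rate has a sharp threshold.

**Proposition 3.** *Let $k\ge2$. There is a constant $C_0$, depending only on $\alpha$, $p$, and the true means, such that the following holds under $\mathrm{BB}(\alpha,\beta)$ whenever*
$$
n\ge C_0(K+\log\beta). \tag{2}
$$

*(a) If $\liminf K^{-1}\log(\beta\sqrt n)>I(p)$, the posterior is consistent and the FWER tends to zero.*

*(b) If $\limsup K^{-1}\log(\beta\sqrt n)<I(p)$, the FWER tends to one.*

For $\beta=K$, for $\beta=\binom K2$, and on the boundary of the monotone region, the threshold for an unbalanced truth is therefore $n=e^{2KI(p)+o(K)}$. Suppose instead that $n$ is subexponential and satisfies (2). By (1), $\beta=2^K$ then controls the FWER in every configuration, while $\beta=c^K$ with $1\le c<2$ fails for some $k$ and $p$.

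For consistency, we can locate the threshold up to a constant factor.

**Proposition 4.** *Let $p$ be unbalanced, and assume either (2) or $\log\beta=o(K)$. The posterior under $\mathrm{BB}(\alpha,\beta)$ is consistent if and only if*
$$
n\sqrt K/\Lambda^2\to\infty .
$$
*If this ratio tends to zero, then $\Pi(\rho_0)\to0$ in probability.*

The factor $\sqrt K$ reflects the $K^{-1/4}$ scale of overfitted mixtures (cf. Chen, 1995).

### 4.2 Dirichlet Process Prior

For the Dirichlet process, the threshold does not depend on the block sizes.

**Proposition 5.** *Let $k\ge1$, and let $\alpha$ depend on $K$ with $\liminf\alpha\log K>0$. The posterior under $\mathrm{DP}(\alpha)$ is consistent if and only if*
$$
\frac{n}{\alpha^2(\log K)^3}\to\infty .
$$

This covers $\alpha=1/H_{K-1}$ and $\alpha=1$. It also covers the choice of Gopalan and Berry (1998) that makes the null and full models equally probable, namely $\alpha=((K-1)!)^{1/(K-1)}\sim K/e$.

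## 5 Application: One Deviating Group

Suppose that $K-1$ groups are equal and that the last differs from them by $\Delta>0$ standard deviations. Then $p=(1,0)$ and $I(p)=\log(4/3)$. Under $\mathrm{BB}(1,\beta)$, Appendix A.8 shows that, for large $K$,
$$
\Lambda=O_1=\frac{K-2}{\beta+K-3}\cdot\frac{S(K-1,2)\,S(K,2)}{S(K,3)}\sim\frac34\cdot\frac K{K+\beta}\Big(\frac43\Big)^K. \tag{3}
$$
At $K=30$, the prior odds $O_1$ of one false split are about $2000$ under $\mathrm{BB}(1,K)$. They are below one under $\mathrm{DP}(1/H_{K-1})$.

By Propositions 4 and 5, the posterior is consistent if and only if $n/n^*\to\infty$, with $n^*$ as follows.

| Prior | $n^*$ |
|---|---|
| $\mathrm{DP}(1/H_{K-1})$ | $\log K$ |
| $\mathrm{DP}(1)$ | $(\log K)^3$ |
| Dirichlet process of Gopalan and Berry | $K^2(\log K)^3$ |
| $\mathrm{BB}(1,\binom K2)$ | $(16/9)^KK^{-5/2}$ |
| $\mathrm{BB}(1,K)$ and $\mathrm{BB}(1,1)$ | $(16/9)^KK^{-1/2}$ |

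The failure affects almost all pairs, and no other distribution for the number of blocks can match the default Dirichlet process.

**Proposition 6.** *(a) Suppose there is one deviating group, (2) holds, and $\log(\beta n)=o(K)$. Under $\mathrm{BB}(\alpha,\beta)$ with $\alpha$ fixed and $\beta\ge1$, the proportion of truly equal pairs that are declared different tends to one in probability.*

*(b) Let $\pi(\rho)$ depend only on $|\rho|$. If the posterior is consistent both when all groups are equal and when one group deviates by $\Delta$, then $\liminf n/K\ge2\log2/\Delta^2$.*

By Propositions 2 and 3, $\mathrm{BB}(1,2^K)$ is consistent in both cases once $n$ is a large enough multiple of $K$. The linear order in (b) is therefore optimal.

## 6 Discussion

Error control depends on the total prior odds of the refinements of the truth, and monotonicity does not keep these small. The beta-binomial prior charges roughly $(k/J)^K$ for moving from $k$ to $J$ blocks, whatever their sizes. The number of available refinements does depend on the sizes, and it outgrows this charge unless they are balanced. With many groups, our results therefore favor $\mathrm{DP}(1/H_{K-1})$ over $\mathrm{BB}(1,K)$. They are asymptotic and do not contradict simulations with few groups.

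Several cases remain open. We treated normal data with a fixed set of true means, so our results do not cover growing $k$ or means that approach each other. For balanced $p$ with $k\ge2$, we showed that the beta-binomial threshold has exponential rate zero but did not find its order. Finally, Proposition 3 locates the FWER threshold only on the exponential scale, since the finer Propositions 4 and 5 concern consistency.

## References

Ascolani, F., Lijoi, A., Rebaudo, G., & Zanella, G. (2023). Clustering consistency with Dirichlet process mixtures. *Biometrika, 110*, 551–558.

Berger, J. O., Pericchi, L. R., & Varshavsky, J. A. (1998). Bayes factors and marginal distributions in invariant situations. *Sankhyā A, 60*, 307–321.

Casella, G., Moreno, E., & Girón, F. J. (2014). Cluster analysis, model selection, and prior distributions on models. *Bayesian Analysis, 9*, 613–658.

Chen, J. (1995). Optimal rate of convergence for finite mixture models. *Annals of Statistics, 23*, 221–233.

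Gopalan, R., & Berry, D. A. (1998). Bayesian multiple comparisons using Dirichlet process priors. *Journal of the American Statistical Association, 93*, 1130–1139.

Hardy, G. H., Littlewood, J. E., & Pólya, G. (1952). *Inequalities* (2nd ed.). Cambridge University Press.

Harper, L. H. (1967). Stirling behavior is asymptotically normal. *Annals of Mathematical Statistics, 38*, 410–414.

Lee, C. J., & Sang, H. (2022). Why the rich get richer? On the balancedness of random partition models. *International Conference on Machine Learning*. arXiv:2201.12697.

Miller, J. W., & Harrison, M. T. (2013). A simple example of Dirichlet process mixture inconsistency for the number of components. *Advances in Neural Information Processing Systems, 26*.

Miller, J. W., & Harrison, M. T. (2014). Inconsistency of Pitman–Yor process mixtures for the number of components. *Journal of Machine Learning Research, 15*, 3333–3370.

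Rouder, J. N., Morey, R. D., Speckman, P. L., & Province, J. M. (2012). Default Bayes factors for ANOVA designs. *Journal of Mathematical Psychology, 56*, 356–374.

Scott, J. G., & Berger, J. O. (2010). Bayes and empirical-Bayes multiplicity adjustment in the variable-selection problem. *Annals of Statistics, 38*, 2587–2619.

van den Bergh, D., & Dablander, F. (2022). Flexible Bayesian multiple comparison adjustment using Dirichlet process and beta-binomial model priors. arXiv:2208.07086 (revised version).

Womack, A. J., Fuentes, C., & Taylor-Rodriguez, D. (2015). Model space priors for objective sparse Bayesian regression. arXiv preprint.

Yang, C.-Y., Xia, E., Ho, N., & Jordan, M. I. (2019). On posterior inference for the number of clusters in Dirichlet process mixture models. arXiv:1905.09959.

## Appendix A: Proofs

### A.1 Beta-binomial Prior with Decreasing Prior Model Odds

*Proof of Proposition 1.* The polynomial $\sum_JS(K,J)x^{J-1}$ has degree $K-1$ and only real roots (Harper, 1967). Newton's inequalities (Hardy, Littlewood, & Pólya, 1952) state that, for such a polynomial, the normalized coefficients $a_J=S(K,J)/\binom{K-1}{J-1}$ satisfy $a_J^2\ge a_{J-1}a_{J+1}$. Now
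$$
\frac{\pi_J}{\pi_{J+1}}=\frac{a_{J+1}}{a_J}\cdot\frac{K-J-1+\beta}{J-1+\alpha}.
$$
The first factor is nonincreasing and the second is strictly decreasing. The minimum is therefore at $J=K-1$. Since $a_K=1$ and $a_{K-1}=K/2$, it equals $2\beta/(K(K-2+\alpha))$. ∎

### A.2 Marginal Likelihoods

For $i\in B_b$, let $z_i=\sqrt n(\bar Y_i-\mu_b)$, where $\bar Y_i$ is the sample mean of group $i$. The $z_i$ are independent standard normals. We write $\bar z_A$ and $\bar Y_A$ for averages over a set $A$ of groups. Let $T_\rho$ be the residual sum of squares under $\rho$, let $T_0=T_{\rho_0}$, and let $W\sim\chi^2_{N-K}$ be the within-group sum of squares.

For $a\ge1$, let $G_a$ be the event that
$$
\max_i|z_i|\le2\sqrt{\log K},\quad \max_b\sqrt{m_b}\,|\bar z_{B_b}|\le a,\quad |W-(N-K)|\le a\sqrt N,\quad T_0-W\le K+a\sqrt K .
$$
Since $\liminf_KP(G_a)\to1$ as $a\to\infty$, it suffices to work on $G_a$ for each fixed $a$. All estimates below are for sufficiently large $K$. Positive constants $c,C$ may change between occurrences and do not depend on $a$, while $c_a,C_a$ may. On $G_a$ we have $N/3\le W\le T_0\le N+2a\sqrt N\le4N/3$.

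**Lemma 1.** *Let $\rho$ have $J$ blocks, and let $D_\rho$ be the range of their sample means. Up to a factor common to all partitions, its marginal likelihood is $\ell(\rho)=M(\rho)u(\rho)$, where*
$$
M(\rho)=\gamma_J\,n^{-J/2}\,T_\rho^{-(N-1)/2}\prod_{A\in\rho}|A|^{-1/2},\qquad \gamma_J=J^{-1/2}2^{J/2}\Gamma(J/2),
$$
*and $(1+J+JD_\rho^2N/W)^{-J/2}\le u(\rho)\le1$.*

*Proof.* After integrating out $g$, the vector $\theta$ has the Cauchy density $\Gamma(J/2)\pi^{-J/2}(1+|\theta|^2)^{-J/2}$ on the sum-zero subspace. Put $\tau=1/\sigma$ and $\delta_l=\mu/\sigma+\theta_l$, so that $d\mu\,d\theta\,d\sigma/\sigma=J^{-1/2}d\delta\,d\sigma$. If the blocks are $A_1,\dots,A_J$, the likelihood times $d\sigma$ is proportional to
$$
\tau^{N-2}\exp\Big(-\tfrac12\tau^2T_\rho-\tfrac12\sum_ln|A_l|(\delta_l-\tau\bar Y_{A_l})^2\Big)\,d\tau .
$$
Normalizing this expression gives a *reference law*. Under it, $\tau^2T_\rho\sim\chi^2_{N-1}$, and given $\tau$ the $\delta_l$ are independent $\mathcal N(\tau\bar Y_{A_l},1/(n|A_l|))$. The constants combine to $M(\rho)$, and $u(\rho)$ is the reference expectation of $(1+\sum_l(\delta_l-\bar\delta)^2)^{-J/2}$. The reference expectation of $\sum_l(\delta_l-\bar\delta)^2$ is at most $J+JD_\rho^2N/W$, so Jensen's inequality gives the lower bound. ∎

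We use the elementary bounds $\gamma_{J+1}\ge\gamma_J/2$ and $\gamma_{k+d}\le C^d\,\Gamma(d/2+1)$ for $d\ge1$. For $\rho\in\mathcal R_d$, Lemma 1 gives
$$
\frac{M(\rho)}{M(\rho_0)}=\frac{\gamma_{k+d}}{\gamma_k}\,n^{-d/2}\kappa_\rho L_\rho,\qquad \kappa_\rho^2=\frac{\prod_bm_b}{\prod_{A\in\rho}|A|},\qquad L_\rho=\Big(\frac{T_0}{T_\rho}\Big)^{(N-1)/2}\ge1. \tag{4}
$$
A split into parts of sizes $s$ and $s'$ multiplies $\kappa_\rho^2$ by $1/s+1/s'$. Hence $K^{-d/2}\le\kappa_\rho\le2^{d/2}$.

Put $Q_\rho=T_0-T_\rho$. This is the sum of $|A|(\bar z_A-\bar z_{B_b})^2$ over all $b$ and all parts $A$ of $B_b$. We have
$$
\frac{(N-1)Q_\rho}{2T_0}\le\log L_\rho\le\frac{(N-1)Q_\rho}{2W}. \tag{5}
$$
If $n\ge K$, then on $G_a$ both $W/N$ and $T_0/N$ are $1+O(a/K)$, and $Q_\rho\le2K$. In that case
$$
|\log L_\rho-Q_\rho/2|\le C_a . \tag{6}
$$

**Lemma 2.** *Let $\rho\in\mathcal R_d$ with $d\ge1$.*

*(i) $E[M(\rho)/M(\rho_0);G_a]\le d!\,(C\log K/n)^{d/2}$.*

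*(ii) If $n\ge K$, then $E[M(\rho)/M(\rho_0);G_a]\le C_a(CK/n)^{d/2}$.*

*(iii) If $n\ge K$ and $d$ is bounded, then $E[L_\rho;G_a]\le C_aK^{d/4}$. Moreover, for each $\varepsilon>0$ there is $c>0$ such that $E[L_\rho;G_a,\,Q_\rho>\varepsilon K]\le e^{-cK}$.*

*(iv) If $d$ is bounded, then $\ell(\rho)/\ell(\rho_0)\ge n^{-d/2}K^{-d}$ on $G_a$.*

*Proof.* (i) The normalized residual vector of $\rho_0$ is uniform on the unit sphere of an $(N-k)$-dimensional space. Let $v$ be its projection on the $d$-dimensional space of vectors that are constant on the blocks of $\rho$ and sum to zero on each $B_b$. The density of $v$ is at most $N^{d/2}(1-|v|^2)^{(N-k-d-2)/2}$. Also $1-|v|^2=T_\rho/T_0$, which is at least $1/4$ on $G_a$. There, the density times $L_\rho$ is at most $2^{k+d+1}N^{d/2}$.

As coordinates for $v$, subtract within each $B_b$ its value on the first part from its values on the other parts. If the parts have sizes $s_1,\dots,s_r$, the Gram matrix of these coordinates is $n(\operatorname{diag}(s)-ss^\top/m_b)$ with $s=(s_2,\dots,s_r)^\top$. Its determinant is $n^{r-1}s_1\cdots s_r/m_b$, so the full volume element is $n^{d/2}/\kappa_\rho$. On $G_a$, each coordinate has absolute value at most $C\sqrt{\log K/(nN)}$. Integration gives $E[\kappa_\rho L_\rho;G_a]\le(C\log K)^{d/2}$, and (4) gives (i).

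(ii), (iii) The variables $Q_\rho\sim\chi^2_d$ and $Q'=T_\rho-W\sim\chi^2_{K-k-d}$ are independent. With $x=K+a\sqrt K$, integration against the $\chi^2_d$ density gives
$$
E\big[e^{Q_\rho/2};\,Q_\rho+Q'\le x\big]=\frac{E(x-Q')_+^{d/2}}{2^{d/2}\,\Gamma(d/2+1)} .
$$
The numerator is at most $(2K)^{d/2}$, and for bounded $d$ it is at most $C_aK^{d/4}$. The further restriction $Q_\rho>\varepsilon K$ forces $Q'\le x-\varepsilon K$, which has exponentially small probability for bounded $d$. Now apply (4) and (6).

(iv) On $G_a$ we have $D_\rho^2\le C\log K$, so $u(\rho)\ge(\log K)^{-C}$. Use (4), $L_\rho\ge1$, $\kappa_\rho\ge K^{-d/2}$, and $u(\rho_0)\le1$. ∎

For a set $\mathcal S$ of partitions, put
$$
\Omega(\mathcal S)=\sum_{\rho\in\mathcal S}\frac{\pi(\rho)M(\rho)}{\pi(\rho_0)M(\rho_0)} .
$$
On $G_a$ we have $u(\rho_0)\ge c_a$, and hence $\Pi(\mathcal S)/\Pi(\rho_0)\le C_a\Omega(\mathcal S)$. Let $\mathcal R=\bigcup_{d\ge0}\mathcal R_d$.

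**Lemma 3.** *Let $V\ge1$. Suppose that merging a block of size $s$ with any other block multiplies the prior probability by at most $V^s$. If $n\ge C\log(KV)$ for a large enough $C$, then $\Omega(\mathcal R^c)\le e^{-cn}\,\Omega(\mathcal R)$ on $G_a$.*

*Proof.* We may assume $k\ge2$. Let $\Delta$ be the smallest gap between true means. On $G_a$, each $\bar Y_i$ is within $\Delta/4$ of its expectation. For $\rho\notin\mathcal R$, let $\rho'\in\mathcal R$ consist of the nonempty sets $A\cap B_b$ with $A\in\rho$, and put
$$
h=\sum_{A\in\rho}\big(|A|-\max_b|A\cap B_b|\big),\qquad 1\le h\le K .
$$
Within a block $A$, the means $\bar Y_{A\cap B_b}$ are at least $\Delta/2$ apart. At most one of them is therefore closer than $\Delta/4$ to $\bar Y_A$, so $T_\rho-T_{\rho'}\ge nh\Delta^2/16$. Since $T_{\rho'}\le4N/3$ and $h\le K$, we get $(T_{\rho'}/T_\rho)^{(N-1)/2}\le e^{-cnh}$.

We obtain $\rho$ from $\rho'$ by merging, within each $A$, all pieces into a largest one. This takes at most $h$ merges and multiplies the prior by at most $V^h$. Each merge multiplies the remaining factors of $M$ by at most $2\sqrt{nK}$. Given $\rho'$ and $h$, there are at most $K^{2h}$ possibilities for $\rho$. Thus
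$$
\Omega(\mathcal R^c)\le\Omega(\mathcal R)\sum_{h\ge1}\big(2K^{5/2}\sqrt n\,Ve^{-cn}\big)^h ,
$$
which proves the claim with a smaller $c$. ∎

Whenever Lemma 3 applies, Markov's inequality shows that the posterior is consistent if
$$
\sum_{d\ge1}E[\Omega(\mathcal R_d);G_a]\to0\quad\text{for every }a. \tag{7}
$$

### A.3 Prior Odds of Refinements

In Appendices A.3–A.6, the prior is $\mathrm{BB}(\alpha,\beta)$ with $\alpha$ fixed and $\beta\ge1$. Then
$$
\frac c\beta\le\frac{w_{J+1}}{w_J}=\frac{K-J}{K-J-1+\beta}\cdot\frac{J-1+\alpha}{J}\le C\min(1,K/\beta). \tag{8}
$$
Every partition with $J+1$ blocks arises by splitting a subset off a block of one with $J$ blocks, so $S(K,J+1)\le2^KS(K,J)$. Lemma 3 thus applies with $V=C2^K\beta$, and (2) implies its condition on $n$. Since $\pi(\rho_0)\ge w_kk^{-K}$, we also have
$$
O_d\le\frac{w_{k+d}}{\pi(\rho_0)}\le k^K\big(C\min(1,K/\beta)\big)^d . \tag{9}
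$$

Call a pattern *admissible* if $j_b=1$ whenever $p_b=0$. The set $\mathcal R(j)$ of refinements with pattern $j$ has $\prod_bS(m_b,j_b)$ elements. For fixed $r$, we have $S(m,r)\le r^m$ and $S(m,r)\sim r^m/r!$ as $m\to\infty$. Hence, for fixed $j$,
$$
\frac{\pi(\mathcal R(j))}{\pi(\rho_0)}\le\beta^{-(J-k)}e^{Kf(j)+o(K)},\quad\text{with equality if $j$ is admissible.} \tag{10}
$$

Call a refinement *even* if each part of each $B_b$ has at least $m_b/(2j_b)$ elements. For a fixed admissible pattern, all but an exponentially small fraction of refinements are even. This follows from Hoeffding's inequality for uniform labelings of $B_b$ with $j_b$ labels.

**Lemma 4.** *The bounds (1) and the equality cases stated after them hold, and $\beta\Lambda=e^{KI(p)+o(K)}$. If $p$ is unbalanced, there are $d_0$ and $c>0$ such that $O_d^{1/d}\le e^{-cK}\Lambda$ for all $d>d_0$.*

*Proof.* We have $f(2,\dots,2)=0$, so $I(p)\ge0$. For balanced $p$, concavity of the logarithm gives $f\le0$. For unbalanced $p$, take $j_b=\max(1,\lceil xp_b\rceil)$. As $x\to\infty$, $f(j)$ tends to $\sum_bp_b\log(kp_b)>0$.

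With $d=J-k$, we have $f(j)\le\log(1+d)-\log(1+d/k)$. The right side is concave in $d$ and vanishes at zero, so it is at most $d\log(2k/(k+1))$. Equality holds for $p=(1,0,\dots,0)$ and $j=(2,1,\dots,1)$.

Let $F_d$ be the maximum of $f$ over patterns with $J=k+d$. Every maximizer is admissible, since otherwise moving a part to $B_1$ increases $f$. By (10), $\beta O_d^{1/d}=e^{KF_d/d+o(K)}$ for fixed $d$. By (9), $\beta O_d^{1/d}\le CKk^{K/d}$ for all $d$. Since $I(p)=\sup_dF_d/d\ge0$, these two estimates give the remaining claims. ∎

### A.4 Consistency When All Groups Are Equal

*Proof of Proposition 2.* Let $U$ be the direction of the centered data vector. Given a centered vector $\vartheta\in\mathbb R^N$ of standardized means, its density is proportional to $\int_0^\infty r^{N-2}e^{-|rU-\vartheta|^2/2}\,dr$. Integrating the likelihood against $d\mu\,d\sigma/\sigma$ gives the same expression, up to a factor free of $\vartheta$. Hence $\ell(\rho)/\ell(\rho_0)$ is the likelihood ratio of $U$ (cf. Berger, Pericchi, & Varshavsky, 1998).

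Let $\mathcal E$ be the event that the ANOVA $F$ statistic is at most $1+K^{-1/3}$. It depends only on $U$, and $P(\mathcal E)\to1$. If $P_J$ is the prior predictive law of $U$ given $J$ blocks, then
$$
E\Big[\frac{1-\Pi(\rho_0)}{\Pi(\rho_0)};\,\mathcal E\Big]=\sum_{J=2}^K\frac{w_J}{w_1}P_J(\mathcal E). \tag{11}
$$
By (8), $w_J/w_1\le\prod_{i<J}(1+\alpha/i)\le(eJ)^\alpha$.

Under $P_J$, the groups are labeled by a uniform surjection $\psi$ onto $\{1,\dots,J\}$, independent of $\xi$ and $g$. The noncentrality parameter of $F$ is $\nu=ng\min_x\sum_i(\xi_{\psi(i)}-x)^2$. If $\nu\ge K^{3/4}$, chi-squared tail bounds show that $\mathcal E$ has conditional probability at most $e^{-c\sqrt K}$. Since $1/g\sim\chi_1^2$, we also have $P(g<K^{-1/8})\le2e^{-K^{1/8}/2}$.

In the remaining case, $\min_x\sum_i(\xi_{\psi(i)}-x)^2<K^{7/8}$. Put $h=4K^{-1/16}$. By Markov's inequality, some interval $[\xi_l,\xi_l+h]$ then contains $\xi_{\psi(i)}$ for at least $3K/4$ groups. The probability that one of these $J$ intervals contains more than $J/2$ of the values $\xi_1,\dots,\xi_J$ is at most $J2^Jh^{\lfloor J/2\rfloor}$.

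Now condition on $\xi$ and consider an interval that contains at most $J/2$ of the values. Pair each label inside it with a distinct label outside, and condition on the set of groups carried by each pair. If a pair carries $s$ groups, the number with the inside label is $\mathrm{Bin}(s,1/2)$ conditioned to avoid $0$ and $s$. These counts are independent. Removing the two extreme values can only reduce the centered moment generating function, which is therefore at most $e^{st^2/8}$. By Chernoff's bound, the inside labels carry at least $3K/4$ groups with probability at most $e^{-K/8}$.

Altogether, $P_J(\mathcal E)\le J2^Jh^{\lfloor J/2\rfloor}+e^{-K^{1/9}}$ uniformly in $J$. Since $h\to0$, the sum in (11) tends to zero. ∎

### A.5 Familywise Error Rate

*Proof of Proposition 3.* We take $C_0\ge1$, so that $n\ge K$.

(a) By Lemma 2(ii), the sum in (7) is at most $C_a\sum_{d\ge1}(CK\Lambda^2/n)^{d/2}$. By Lemma 4, $\Lambda^2/n$ is exponentially small.

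(b) Passing to a subsequence, assume that $K^{-1}\log(\beta\sqrt n)\to\lambda\in[0,I(p))$. Call a set of partitions, which may depend on the data, *negligible* if for some $c>0$ its posterior probability is at most $e^{-cK}$ with probability tending to one.

*Step 1: $\mathcal R^c$ is negligible.* By (9) and Lemma 2(ii), $E[\Omega(\mathcal R);G_a]\le C_aC^K$. Apply Lemma 3 and Markov's inequality, with $C_0$ large.

*Step 2: Refinements with many blocks have no large block.* Fix $\varepsilon\in(0,1)$. A given set of $s$ groups lies within a single block in $S(K-s+1,J)$ of the partitions with $J$ blocks. This number is at most $J^{1-s}S(K,J)$, because $S(r+1,J)\ge JS(r,J)$. So at most a fraction $2^KJ^{1-\varepsilon K}$ of these partitions have a block larger than $\varepsilon K$.

Let $\mathcal S$ be the set of refinements with such a block and with more than $J_0$ blocks. By (9) and Lemma 2(ii), $E[\Omega(\mathcal S);G_a]\le C_aC^KJ_0^{1-\varepsilon K}$. Thus $\mathcal S$ is negligible if the constant $J_0$ is large enough. We take $\varepsilon=p_1/200$.

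*Step 3: Refinements with few blocks split $B_1$.* Put $f_\lambda(j)=f(j)-\lambda(J-k)$. Enlarge $J_0$ so that $J_0\ge2k$ and the maximum $f^*$ of $f_\lambda$ over patterns with $J\le J_0$ is positive. Every maximizer is admissible.

We claim that every maximizer has $j_1\ge2$. Suppose that $j_1=1$. Then $j_b=1$ whenever $p_b<p_1$, since otherwise swapping $j_1$ and $j_b$ increases $f_\lambda$. Also $j_b\le2$ whenever $p_b=p_1$, since otherwise replacing $(1,j_b)$ by $(2,j_b-1)$ increases $f_\lambda$. Let $r$ be the number of $b$ with $p_b=p_1$, and let $s<r$ of these have $j_b=2$. Then $f^*=\phi(s)$, where
$$
\phi(s)=s(p_1\log2-\lambda)-\log(1+s/k).
$$
Since $\phi$ is convex and $\phi(0)=0<\phi(s)$, we get $\phi(r)>\phi(s)$. Splitting all $r$ blocks in two gives $k+r\le J_0$ blocks, so this contradicts maximality.

Call a refinement *typical* if it has at most $J_0$ blocks, is even, has $j_1\ge2$, and satisfies $Q_\rho\le p_1K/(64J_0)$. By (10) and Lemma 2(iv), $1/\Pi(\rho_0)\ge e^{Kf^*-o(K)}$ on $G_a$. By (10) and Lemma 2(ii),
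$$
E[\Omega(\mathcal R(j));G_a]\le e^{Kf_\lambda(j)+o(K)} .
$$
Patterns with $J\le J_0$ that are not maximizers are therefore negligible. For a maximizer, the bound gains a factor $e^{-cK}$ if we restrict to refinements that are not even. By Lemma 2(iii), the same holds if we restrict to $Q_\rho>p_1K/(64J_0)$. Thus the atypical refinements with at most $J_0$ blocks are negligible.

In a typical refinement, each part $A$ of $B_1$ has $|A|\ge p_1K/(4J_0)$. The bound on $Q_\rho$ gives $|\bar z_A-\bar z_{B_1}|\le1/4$, so $|\bar z_A|\le1/2$ on $G_a$.

*Step 4: Some pair is declared different.* Let $A_\pm=\{i\in B_1:\pm z_i\ge2\}$. With probability tending to one, both sets have at least $p_1K/50$ elements. Fix $i\in A_+$ and $i'\in A_-$.

Let $\Pi'$ be the posterior conditioned on $\mathcal R$. Label the blocks in uniformly random order, keep the parameters $(\delta,\tau)$ of Lemma 1, and put $y_l=\sqrt n(\delta_l/\tau-\mu_1)$. Given $J$, the labeling is a priori a uniform surjection, and the prior of $(\delta,\tau)$ does not depend on it.

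Let $\mathcal E$ be the event that

- $J\le J_0$, and the groups other than $i,i'$ use all $J$ labels;
- the groups in $B_1\setminus\{i,i'\}$ use $r\ge2$ labels;
- $\tau\ge1/2$, and $|y_l|\le1$ for these $r$ labels.

Let $\mathcal E'\subseteq\mathcal E$ require in addition that, if $r=2$, the two values $y_l$ differ by at least $1/K$. Both events are determined by $J$, $\delta$, $\tau$, and the labels of the groups other than $i,i'$.

Condition on these quantities. On $\mathcal E$, the labels of $i$ and $i'$ are independent under $\Pi'$ and range over the $r$ labels, with probabilities
$$
q_l\propto e^{-\tau^2(z_i-y_l)^2/2},\qquad q_l'\propto e^{-\tau^2(z_{i'}-y_l)^2/2}.
$$
As functions of $y_l\in[-1,1]$, the first exponent has slope at least $1/4$ and the second has slope at most $-1/4$. By Chebyshev's sum inequality, the probability $\sum_lq_lq_l'$ of a common label is at most $1/r$. For $r=2$, it equals
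$$
\tfrac12+\tfrac12(q_1-q_2)(q_1'-q_2')\le\tfrac12-\tfrac12\tanh^2\big(|y_1-y_2|/8\big).
$$
The probability of a common label is thus at most $1/2$ on $\mathcal E$ and at most $1/2-cK^{-2}$ on $\mathcal E'$.

Next condition instead on a typical $\rho$. The first two requirements of $\mathcal E$ then hold. Since $n\ge K$, we have $D_\rho\le C$, so the posterior of $(\delta,\tau)$ has density at most $1/u(\rho)\le C$ with respect to the reference law. Under that law, $\tau^2T_\rho\sim\chi^2_{N-1}$ with $N/3\le T_\rho\le4N/3$. Given $\tau$, the $y_l$ for the parts $A_l$ of $B_1$ are independent $\mathcal N(\bar z_{A_l},1/(\tau^2|A_l|))$, with $|\bar z_{A_l}|\le1/2$ and $cK\le|A_l|\le K$. Hence $\mathcal E$ fails with conditional probability at most $e^{-cK}$, and $\mathcal E'$ fails with conditional probability $O(K^{-1/2})$.

Finally, a partition with no block larger than $p_1K/200$ joins at most a quarter of the pairs in $A_+\times A_-$. Put $x=\Pi'(J\le J_0)$. By Steps 1–3, with probability tending to one, the average posterior probability of equality over $A_+\times A_-$ is at most
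$$
x\big(\tfrac12-cK^{-2}\big)+\tfrac14(1-x)+O(e^{-cK})<\tfrac12 .
$$
At least one of these truly equal pairs is therefore declared different. ∎

### A.6 Consistency Threshold for the Beta-binomial Prior

**Lemma 5.** *For a fixed admissible pattern $j$ with $J=k+d$, the average of $e^{Q_\rho/2}$ over $\mathcal R(j)$ is at least $K^{d/4}e^{-O_P(1)}$.*

*Proof.* The average factorizes over the true blocks. Consider a block $B_b$ of size $m\asymp K$ that is split into $r\ge2$ parts, and let $x_i=z_i-\bar z_{B_b}$. For a labeling $\psi:B_b\to\{1,\dots,r\}$ and $t\in\mathbb R^r$, put
$$
Z(\psi,t)=\prod_i\exp\big(x_it_{\psi(i)}-t_{\psi(i)}^2/2\big).
$$
Let $s_1,\dots,s_r$ be the label counts and $Q_\psi$ the contribution of this block to $Q_\rho$. If $\psi$ is even, meaning that every $s_l\ge m/(2r)$, then
$$
\int Z(\psi,t)\,dt=e^{Q_\psi/2}\prod_l(2\pi/s_l)^{1/2}\le Cm^{-r/2}e^{Q_\psi/2}.
$$

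Let $\mathcal D=\{t:|\sum_lt_l|\le m^{-1/2},\ \max_l|t_l|\le m^{-1/4}\}$. Its volume is at least $cm^{-1/2-(r-1)/4}$. We may assume $\max_i|x_i|\le4\sqrt{\log K}$. For $t\in\mathcal D$, the law proportional to $Z(\cdot,t)$ assigns labels independently, each with probability $(1+o(1))/r$. It therefore gives even labelings probability at least $1/2$. The required average for this block is thus at least
$$
r^{-m}\sum_{\psi\text{ even}}e^{Q_\psi/2}\ge c\,m^{r/2}\int_{\mathcal D}\prod_i\big(1+\eta_i(t)\big)\,dt,\qquad \eta_i(t)=\frac1r\sum_le^{x_it_l-t_l^2/2}-1 .
$$

Uniformly on $\mathcal D$, Taylor's formula gives
$$
\eta_i(t)=\frac1r\sum_l\Big(t_lx_i+\frac{t_l^2}2(x_i^2-1)+\frac{t_l^3}6(x_i^3-3x_i)\Big)+O\Big(\frac{1+x_i^4}m\Big).
$$
In particular, $|\eta_i|\le Cm^{-1/2}(1+x_i^4)=o(1)$. We have $\sum_ix_i=0$, both $\sum_i(x_i^2-1)$ and $\sum_ix_i^3$ are $O_P(\sqrt m)$, and $\sum_ix_i^8=O_P(m)$. Hence $\sum_i\eta_i$ and $\sum_i\eta_i^2$ are $O_P(1)$, uniformly on $\mathcal D$. Since $\log(1+\eta)\ge\eta-\eta^2$ for $|\eta|\le1/2$, the average is at least $m^{(r-1)/4}e^{-O_P(1)}$. Multiplying over the blocks proves the lemma. ∎

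*Proof of Proposition 4.* Put $\omega=\Lambda n^{-1/2}K^{-1/4}$, take $d_0$ from Lemma 4, and first assume (2).

For $d\le d_0$, all but an exponentially small fraction of $\mathcal R_d$ consists of even refinements whose pattern maximizes $f$ and is therefore admissible. These have $\kappa_\rho\le CK^{-d/2}$. By (4) and Lemma 2(iii),
$$
E[\Omega(\mathcal R_d);G_a]\le C_aO_d\,n^{-d/2}\big(K^{-d/2}+e^{-cK}\big)K^{d/4}\le C_a\omega^d .
$$
For $d>d_0$, Lemmas 2(ii) and 4 give the bound $C_a(CK^{3/4}e^{-cK}\omega)^d$. Hence $\omega\to0$ implies (7), and the posterior is consistent.

Conversely, choose $d\le d_0$ with $O_d=\Lambda^d$. The most frequent pattern in $\mathcal R_d$ is admissible and accounts for a fraction at least $c$ of $\mathcal R_d$. On $G_a$, we have $u(\rho)\ge c$ for all $\rho\in\mathcal R_d$, so (4) and (6) give
$$
\ell(\rho)/\ell(\rho_0)\ge c_a(nK)^{-d/2}e^{Q_\rho/2}.
$$
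By Lemma 5, $\Pi(\mathcal R_d)/\Pi(\rho_0)\ge\omega^de^{-O_P(1)}$. Thus consistency requires $\omega\to0$, and $\omega\to\infty$ forces $\Pi(\rho_0)\to0$.

Finally, suppose that $\log\beta=o(K)$ and that (2) fails along a subsequence. There $n=O(K)$ while $\Lambda$ grows exponentially, so $\omega\to\infty$. Lemma 2(iv) gives $\Pi(\mathcal R_d)/\Pi(\rho_0)\ge(\Lambda/(K\sqrt n))^d\to\infty$, so the conclusions hold along this subsequence too. ∎

### A.7 Consistency Threshold for the Dirichlet Process Prior

*Proof of Proposition 5.* *Sufficiency.* The sum of $y^{|\rho|}\prod_{A\in\rho}\Gamma(|A|)$ over all partitions of $m$ elements is $y(y+1)\cdots(y+m-1)$. Consequently
$$
\sum_{d\ge0}O_dx^d=\prod_{b=1}^k\prod_{i=1}^{m_b-1}\Big(1+\frac{\alpha x}i\Big),\qquad\text{so}\qquad O_d\le\frac{(\alpha kH_K)^d}{d!}.
$$
By Lemma 2(i), the sum in (7) is at most $\sum_{d\ge1}(C\alpha(\log K)^{3/2}/\sqrt n)^d$, which tends to zero. The hypotheses also give $n/\log K\to\infty$ and $1/\alpha=O(\log K)$. Lemma 3 therefore applies with $V=K\max(1,1/\alpha)$, since $\Gamma(s+s')/(\Gamma(s)\Gamma(s'))\le K^s$.

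*Necessity.* Put $m=m_1$ and $t_0=\min(\sqrt n,\tfrac12\sqrt{\log m})$. For $A\subset B_1$ of size $1\le s\le m^{1/8}$, let $\rho_A$ be the refinement that splits off $A$, and put $Z_A=\sum_{i\in A}z_i$. Then
$$
\frac{\pi(\rho_A)}{\pi(\rho_0)}\ge\frac\alpha{s\binom ms},\qquad \kappa_{\rho_A}\ge s^{-1/2},\qquad Q_{\rho_A}\ge\frac{Z_A^2}s-2|Z_A\bar z_{B_1}| .
$$
On $G_a$ we have $|Z_A|\le2s\sqrt{\log K}$ and $(N-1)/T_0\ge1-C_a/\sqrt K$. By (5), $\log L_{\rho_A}\ge Z_A^2/(2s)-o(1)$ uniformly in $A$. If also $|Z_A|\le s(t_0+1)$, then $D_{\rho_A}\le C_a$ and $u(\rho_A)\ge c_a$. Since $(2\pi/s)^{1/2}e^{Z_A^2/(2s)}=\int e^{tZ_A-st^2/2}\,dt$, it follows that
$$
\frac{\Pi(\mathcal R_1)}{\Pi(\rho_0)}\ge\frac{c_a\alpha}{\sqrt n}\sum_{s\le m^{1/8}}\frac1s\int_{-t_0}^{t_0}U_s(t)\,dt, \tag{12}
$$
where
$$
U_s(t)=\binom ms^{-1}\sum_{|A|=s}e^{tZ_A-st^2/2}\,\mathbf 1\{|Z_A|\le s(t_0+1)\}.
$$

For $|t|\le t_0$, we have $EU_s(t)=P(|\mathcal N(t,1/s)|\le t_0+1)>1/2$. Terms of $U_s(t)$ with disjoint sets are independent. For two sets that share $r$ elements, the expected product of the terms is at most $e^{rt^2}$. Two independent uniform sets of size $s$ share $r$ elements with probability at most $(s^2/m)^r$. Hence
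$$
\operatorname{Var}U_s(t)\le\sum_{r\ge1}\big(s^2e^{t^2}/m\big)^r\le2m^{-1/2}.
$$
The weighted average of the $U_s(t)$ in (12) therefore exceeds $1/4$ with probability tending to one. The right side of (12) is then at least
$$
c_a\min\Big(\alpha\log K,\ \frac{\alpha(\log K)^{3/2}}{\sqrt n}\Big).
$$
Consistency requires this minimum to tend to zero. Its first entry is bounded away from zero, so the second must tend to zero. ∎

### A.8 One Deviating Group

For $p=(1,0)$, the maxima in the proof of Lemma 4 are $F_d=\log(2(d+1)/(d+2))$. The ratio $F_d/d$ has its unique maximum at $d=1$, so $\Lambda=O_1$ for large $K$. Equation (3) now follows from (8) and $S(K,r)\sim r^K/r!$.

*Proof of Proposition 6.* (a) We use the proof of Proposition 3(b) with $\lambda=0$. The sequence $F_d$ is strictly increasing. For any fixed $J_0$, the pattern $(J_0,1)$ therefore has a larger value of $f$ than every pattern with at most $J_0$ blocks. The comparison in Step 3 shows that all refinements with at most $J_0$ blocks are negligible.

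By Steps 1 and 2, the partitions with a block larger than $\varepsilon K$ are then negligible for every $\varepsilon>0$. The average posterior probability of equality over the pairs in $B_1$ thus tends to zero in probability. The proportion of pairs for which it is at least $1/2$ is at most twice this average.

(b) Write $\pi_J$ for the prior probability of a partition with $J$ blocks. The two consistency assumptions force $\pi_1,\pi_2>0$ for large $K$. When all groups are equal, apply Lemma 2(iv) to the $2^{K-1}-1$ partitions with two blocks. Consistency then requires
$$
\frac{\pi_2}{\pi_1}\cdot\frac{2^K}{K\sqrt n}\to0 .
$$

When one group deviates, let $\rho_1$ be the partition with one block. We have $u(\rho_1)=1$, $T_0/N\to1$ in probability, and $T_{\rho_1}-T_0\le(\sqrt n\,\Delta+O_P(1))^2$. For every $\varepsilon>0$, Lemma 1 gives
$$
\frac{\ell(\rho_1)}{\ell(\rho_0)}\ge c\sqrt n\,\exp\Big(-\frac{(N-1)(T_{\rho_1}-T_0)}{2T_0}\Big)\ge\sqrt n\,e^{-(1+\varepsilon)n\Delta^2/2-O_P(1)} .
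$$
Consistency therefore requires $(\pi_1/\pi_2)\sqrt n\,e^{-(1+\varepsilon)n\Delta^2/2}\to0$. Multiplying the two requirements gives $2^KK^{-1}e^{-(1+\varepsilon)n\Delta^2/2}\to0$. Since $\varepsilon$ is arbitrary, $\liminf n/K\ge2\log2/\Delta^2$. ∎
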